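\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{\bf\Large A short proof of the bounds for $d$-cluster-free families with a given matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $3\le d\le k$ and $\nu\ge 0$. Liu estimated the largest size of a family of $k$-subsets of $[n]$ that has $\nu+1$ pairwise disjoint members but no $d$ members with empty intersection and union of size at most $2k$. In doing so he proved a conjecture of Mammoliti and Britz for $d=3$ and disproved it for $d\ge4$. We give a short proof of all of his bounds that quotes no earlier result. A double count shows that an extremal family contains all but $O(n^{k-2})$ of the $k$-sets through some vertex. It follows that only boundedly many members avoid this vertex, and the rest is a direct count.
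\end{abstract}

\section{Introduction}
Write $[n]=\{1,\ldots,n\}$, and write $\binom{V}{k}$ for the family of $k$-subsets of a set $V$. Distinct $k$-sets $A_1,\ldots,A_d$ form a \emph{$d$-cluster} if
\[
|A_1\cup\cdots\cup A_d|\le 2k\qquad\text{and}\qquad A_1\cap\cdots\cap A_d=\emptyset,
\]
and a family with no such subfamily is \emph{$d$-cluster-free}. A $2$-cluster is a pair of disjoint sets, so the Erd\H{o}s--Ko--Rado theorem \cite{EKR} bounds the size of a $2$-cluster-free family in $\binom{[n]}{k}$ by $\binom{n-1}{k-1}$ when $n\ge2k$. The bound is attained by a \emph{star}, the family of all $k$-subsets of a ground set that contain a given vertex.

Frankl and F\"uredi \cite{FF} obtained the same bound for $d=3$ and $n\ge k^2+3k$. Mubayi \cite{M3} extended it to $n\ge 3k/2$ and conjectured that it holds whenever $3\le d\le k$ and $n\ge dk/(d-1)$. After work of Mubayi \cite{M4}, Mubayi and Ramadurai \cite{MR}, and F\"uredi and \"Ozkahya \cite{FO} for large $n$, this was proved by Currier \cite{C1}. Since stars are intersecting, Mammoliti and Britz asked what happens when two members are required to be disjoint.

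\begin{conjecture}[Mammoliti and Britz, \cite{MB}]\label{conj}
Let $3\le d\le k$ and let $n$ be large. If $\F\subset\binom{[n]}{k}$ is $d$-cluster-free and not intersecting, then $|\F|\le\binom{n-k-1}{k-1}+1$, and the only extremal family is the vertex-disjoint union of a $k$-set and a star.
\end{conjecture}

Liu \cite{L1} studied the more general function $f(n,k,d,\nu)$, the largest size of a $d$-cluster-free family in $\binom{[n]}{k}$ with \emph{matching number} at least $\nu+1$, that is, with $\nu+1$ pairwise disjoint members. It is defined for $n\ge k(\nu+1)$, which we always assume. Throughout, $3\le d\le k$ and $\nu\ge0$ are fixed, and
\[
n'=n-k\nu-1 .
\]

Two Tur\'an functions appear in his results. Let $ex(m,P_2^r)$ be the largest number of edges in an $r$-graph on $m$ vertices in which no two edges share $r-1$ vertices. For $m\ge k-1$, let $EX(m)$ be the largest number of edges, counted with multiplicity, in a $(k-2)$-uniform multigraph on $m$ vertices in which every $k-1$ vertices span at most $d-3$ edges. In the notation of \cite{L1} this is $EX^{k-2}(m,\mathcal{H}_{k-1}^{d-2})$. Binomial coefficients with a negative lower entry are zero.

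The purpose of this paper is to give a simpler proof of the following five theorems.

\begin{theorem}[Liu, \cite{L1}]\label{thm3}
Put
\[
c_1=(k-1)\max\left\{ex(\nu,P_2^3),\,2\left\lfloor\frac{\nu}{2}\right\rfloor\right\},\qquad c_2=\frac k3\binom{\nu}{2}+(k-1)\nu,
\]
so that $c_1\le c_2$, and put $M_3=f(k\nu,k,3,\nu-1)$, with $M_3=0$ if $\nu=0$. For every $n$,
\[
f(n,k,3,\nu)\ge\binom{n'}{k-1}+\left\lfloor\frac{\nu}{2}\right\rfloor\binom{n'}{k-3}+c_1\binom{n'}{k-4}+\nu,
\]
and for large $n$,
\[
f(n,k,3,\nu)\le\binom{n'}{k-1}+\left\lfloor\frac{\nu}{2}\right\rfloor\binom{n'}{k-3}+(c_2+o(1))\binom{n'}{k-4}+M_3 .
\]
\end{theorem}

\begin{theorem}[Liu, \cite{L1}]\label{thm4}
There is a constant $c_2'=c_2'(k,\nu)$ such that
\[
\binom{n'}{k-1}+k\left\lfloor\frac{\nu^2}{4}\right\rfloor\binom{n'}{k-3}\le f(n,k,4,\nu)\le\binom{n'}{k-1}+c_2'\binom{n'}{k-3},
\]
the lower bound for every $n$ and the upper bound for large $n$. Moreover, for every $n$,
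\[
f(n,k,4,1)\ge\binom{n-k-1}{k-1}+ex(n-k-1,P_2^{k-2})+1 .
\]
\end{theorem}

\begin{theorem}[Liu, \cite{L1}]\label{thm5}
If $d\ge5$, then
\[
\binom{n'}{k-1}+\nu\,EX(n')+\nu\le f(n,k,d,\nu)\le\binom{n'}{k-1}+(\nu+o(1))EX(n'),
\]
the lower bound for every $n$ and the upper bound for large $n$.
\end{theorem}

\begin{theorem}[Liu, \cite{L1}]\label{thmexact}
If $n$ is large, then $f(n,k,3,1)=\binom{n-k-1}{k-1}+1$, and every extremal family is the vertex-disjoint union of a $k$-set and a star.
\end{theorem}

Thus Conjecture \ref{conj} holds for $d=3$ and fails for $d\ge4$. For $t\ge2$, let $g(n,k,d,t)$ be the largest size of a $d$-cluster-free family in $\binom{[n]}{k}$ in which some $t$ members have empty intersection.

\begin{theorem}[Liu, \cite{L1}]\label{thmg}
If $n$ is large, then $g(n,k,d,t)=f(n,k,d,1)$.
\end{theorem}

The proof in \cite{L1} starts from Mubayi's stability theorem \cite{M4} and sharpens it by the method of \cite{MR}, quoting a further extremal lemma from that paper. It then treats $d=3$, $d=4$ and $d\ge5$ separately, each in two cases, and uses supersaturation for $d\ge5$. Liu later gave a second proof of the bound in Theorem \ref{thmexact} \cite{L2}. That proof uses Mubayi's theorem \cite{M3} and a level-by-level analysis of the traces on two disjoint members, and it does not cover the other theorems.

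We replace these tools by two elementary statements. Theorem \ref{stab} is a stability theorem whose error term is already small enough to need no sharpening. Lemma \ref{sample} is a sampling inequality. It shows that only boundedly many members avoid the centre, which removes the case distinctions, and it gives the upper bounds for all $d\ge4$ at once.

Several ingredients are not new. Counting the $(k-1)$-sets that lie in exactly one member goes back at least to Frankl \cite{F81}. The intersecting families in the proof of Theorem \ref{stab}, and the idea of summing their sizes, come from Currier's work on simplex-clusters \cite{C2}; see also Wu and Feng \cite{WF}. There the count bounds the size of the family, whereas we use the slack in it to locate the centre. A comparable approximation by a star, for a different class of families, is due to Chao, Xu and Zakharov \cite[Proposition 2.7]{CXZ}. Lemma \ref{sample} combines the averaging of Katona, Nemetz and Simonovits \cite{KNS} with the deletion method. All the constructions are Liu's, and the two local counts in Section \ref{up3} are condensed from \cite{L1}.

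Section \ref{prelim} contains the two tools and the setting for the upper bounds. We treat $d=3$ in Section \ref{sec3}, $d\ge4$ in Section \ref{sec4}, and Theorem \ref{thmg} in Section \ref{secg}. Section \ref{remarks} has some remarks, and the constructions are checked in the Appendix.

\section{Preliminaries}\label{prelim}
We write $S-T$ for $S\setminus T$ and $S-a$ for $S\setminus\{a\}$. Implied constants depend only on $k$ and $\nu$. Outside the constructions, $n$ is sufficiently large.

\begin{theorem}[Stability]\label{stab}
Let $\epsilon\ge0$, and let $\F\subset\binom{[n]}{k}$ be $d$-cluster-free with $|\F|\ge(1-\epsilon)\binom{n}{k-1}$. Then some vertex lies in at least $(1-O(\epsilon+1/n))\binom{n}{k-1}$ members of $\F$.
\end{theorem}

\begin{proof}
Put $N=\binom{n}{k-1}$ and $s=d-2$, so that $1\le s\le k-2$. Call a $(k-1)$-set \emph{unique} if it lies in exactly one member of $\F$, and let $N_1$ be the number of unique sets. For $A\in\F$ and $D\in\binom{[n]}{s}$ put
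\[
A^*=\{a\in A: A-a\text{ is not unique}\},\qquad \LL_D=\{A-D: A\in\F,\ D\subset A^*\}.
\]

\emph{Step 1: each $D$ has a centre.} The family $\LL_D$ is intersecting. Otherwise there are $A,B\in\F$ with $A\cap B=D\subset A^*$. For each $a\in D$ choose a member $A_a\ne A$ containing $A-a$. The $d$ sets $A$, $B$ and $A_a$ $(a\in D)$ are distinct, since $A_a$ is the only one that omits $a$. Their intersection is empty and their union has at most $(2k-s)+s$ elements, so they form a $d$-cluster.

Hence there is a vertex $c(D)$ that lies in all but $O(n^{k-s-2})$ members of $\LL_D$. This is clear if $\LL_D$ is empty or its members have a common vertex. If not, fix $E\in\LL_D$, and for each $v\in E$ fix $E_v\in\LL_D$ omitting $v$. Every member of $\LL_D$ contains some $v\in E$ and some $w\in E_v$, so $|\LL_D|\le k^2n^{k-s-2}$ and any vertex will do.

\emph{Step 2: a double count.} A \emph{flag} is a pair $(D,T)$ with $D\subset T\subset[n]$, $|D|=s$ and $|T|=k-1$. There are $pN$ flags, where $p=\binom{k-1}{s}$. Let $Y$ be the number of flags with $T\cup\{c(D)\}\in\F$. Each member $A-D$ of $\LL_D$ that contains $c(D)$ gives its own such flag $(D,A-c(D))$. Therefore
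\[
Y\ge\sum_D|\LL_D|-O(n^{k-2})=\sum_{A\in\F}\binom{|A^*|}{s}-O(n^{k-2}).
\]
Put $q=\binom{k-2}{s-1}\ge1$. For $0\le j\le k$ we have $\binom{k-j}{s}\ge p+q-qj$, because the left side is convex in $j$ and the two sides agree at $j=1$ and $j=2$. Apply this with $j=k-|A^*|$, the number of unique subsets of $A$. These numbers sum to $N_1$, so $Y\ge(p+q)|\F|-qN_1-O(n^{k-2})$. Equivalently,
\begin{equation}\label{slack}
(pN-Y)+q(N-N_1)\le(p+q)(N-|\F|)+O(n^{k-2}).
\end{equation}
Both terms on the left are nonnegative, and the right side is at most $O(\epsilon+1/n)N$. Call a flag $(D,T)$ \emph{good} if $T$ is unique and $T\cup\{c(D)\}\in\F$. By \eqref{slack}, a uniformly random flag is good with probability $1-O(\epsilon+1/n)$.

\emph{Step 3: the centres agree.} If $(D,T)$ and $(D',T)$ are both good, then $c(D)=c(D')$ because $T$ is unique. Take a uniformly random sequence $v_1,\ldots,v_{s+k-1}$ of distinct vertices, and for $1\le i\le s+1$ put
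\[
D_i=\{v_i,\ldots,v_{i+s-1}\},\qquad T_i=\{v_i,\ldots,v_{i+k-2}\}.
\]
As $s\le k-2$, each of the pairs $(D_i,T_i)$ for $i\le s+1$ and $(D_{i+1},T_i)$ for $i\le s$ is a uniformly random flag. With probability $1-O(\epsilon+1/n)$ they are all good, in which case $c(D_1)=\cdots=c(D_{s+1})$ and so $T_{s+1}\cup\{c(D_1)\}\in\F$. Fix a value of $D_1$ for which the conditional probability of this event is at least as large. Given $D_1$, the set $T_{s+1}$ is uniform among the $\binom{n-s}{k-1}=(1-O(1/n))N$ sets of size $k-1$ disjoint from $D_1$. So $c(D_1)$ is the required vertex.
\end{proof}

For $m\ge k-1$ put $\pi_m=EX(m)/\binom{m}{k-2}$. Note that $\pi_{k-1}=(d-3)/(k-1)$.

\begin{lemma}[Sampling]\label{sample}
Let $\G$ be a $(k-2)$-uniform multigraph on $v$ vertices with all multiplicities at most $k$. Suppose that at most $\beta$ sets of $k-1$ vertices span more than $d-3$ edges. Then for $k-1\le m\le v$,
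\[
e(\G)\le\pi_m\binom{v}{k-2}+\frac{k^2m}{v}\,\beta .
\]
\end{lemma}

\begin{proof}
Choose a uniformly random set of $m$ vertices. It contains a given $(k-2)$-set with probability $\rho=\binom{m}{k-2}/\binom{v}{k-2}$, and a given $(k-1)$-set with probability $\rho\frac{m-k+2}{v-k+2}\le\rho m/v$. For each of its $(k-1)$-subsets that spans more than $d-3$ edges, delete all these edges, of which there are at most $k^2$. At most $EX(m)$ edges remain in the $m$-set. Taking expectations gives $\rho\,e(\G)\le EX(m)+k^2\beta\rho m/v$.
\end{proof}

Applying the lemma to an extremal multigraph, with $\beta=0$, shows that $\pi_m$ is non-increasing in $m$. In particular it converges.

\medskip
\noindent\textbf{The basic construction.} Partition $[n]$ into a vertex $y$, $k$-sets $C_i=\{c^i_1,\ldots,c^i_k\}$ for $i\in[\nu]$, and a set $W$ of size $n'$. Put $J=C_1\cup\cdots\cup C_\nu$ and
\[
\mathcal{S}_\nu=\{C_1,\ldots,C_\nu\}\cup\left\{\{y\}\cup S: S\in\binom{W}{k-1}\right\}.
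\]
This family has $\nu+1$ pairwise disjoint members. It is $d$-cluster-free, because a cluster would contain some $C_i$ and two further members, which are disjoint from $C_i$ and cover more than $k$ vertices. Hence $f(n,k,d,\nu)\ge\binom{n'}{k-1}+\nu$.

\medskip
\noindent\textbf{The setting for the upper bounds.} Let $\F$ be any family attaining $f(n,k,d,\nu)$. Apply Theorem \ref{stab} with $\epsilon=O(1/n)$, and let $x$ be the vertex it gives. Write $\F(\bar x)$ for the family of members that omit $x$. Call a $(k-1)$-set $S\subset[n]-x$ \emph{missing} if $S\cup\{x\}\notin\F$, and let $\mu(V)$ be the number of missing subsets of $V$. The choice of $x$ says that
\begin{equation}\label{few}
\mu([n]-x)=O(n^{k-2}).
\end{equation}
Two disjoint members form a $d$-cluster with any $d-2$ further members inside their union. This gives the following rule.
\begin{quote}
$(*)$\quad If $B\in\F(\bar x)$ and a $(k-1)$-set $S\subset[n]-x-B$ is not missing, then $B\cup S\cup\{x\}$ contains at most $d-3$ members of $\F$ besides $B$ and $S\cup\{x\}$.
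\end{quote}
For $B\in\F(\bar x)$ and $V\subset[n]-x-B$, let $e(B,V)$ be the number of members $\{x,b\}\cup E$ with $b\in B$ and $E\in\binom{V}{k-2}$. The sets $E$, one for each such member, form a multigraph on $V$ with multiplicities at most $k$. By $(*)$, every $(k-1)$-set spanning more than $d-3$ of its edges is missing. So Lemma \ref{sample} gives
\begin{equation}\label{link}
e(B,V)\le\pi_m\binom{|V|}{k-2}+\frac{k^2m}{|V|}\,\mu(V)\qquad\text{for }k-1\le m\le|V|.
\end{equation}

\begin{lemma}\label{bounded}
Every vertex that belongs to a member of $\F(\bar x)$ lies in at least $\frac1k\binom{n}{k-2}$ missing sets. Consequently $|\F(\bar x)|=O(1)$.
\end{lemma}

\begin{proof}
Let $b\in B\in\F(\bar x)$ and $V=[n]-x-B$. By \eqref{few}, \eqref{link} with $m=k-1$, and $d\le k$,
\[
e(B,V)\le\frac{k-3}{k-1}\binom{|V|}{k-2}+O(n^{k-3}).
\]
So at least $\frac{2}{k-1}\binom{|V|}{k-2}-O(n^{k-3})\ge\frac1k\binom{n}{k-2}$ of the sets $\{b\}\cup E$ with $E\in\binom{V}{k-2}$ are missing. By \eqref{few}, only $O(1)$ vertices lie in that many missing sets.
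\end{proof}

At most one member of a matching contains $x$, so we can fix pairwise disjoint sets $B_1,\ldots,B_\nu\in\F(\bar x)$, which we call \emph{blocks}. Put $I=B_1\cup\cdots\cup B_\nu$, $U=[n]-x-I$ and $\mu=\mu(U)$, so that $|U|=n'$. Let $\F_j$ be the family of members that contain $x$ and exactly $j$ vertices of $I$. Then
\begin{equation}\label{split}
|\F|=\binom{n'}{k-1}-\mu+\sum_{j=1}^{k-1}|\F_j|+|\F(\bar x)|,\qquad\text{and}\qquad|\F_j|=O(n^{k-1-j}).
\end{equation}

\section{Proofs of Theorems \ref{thm3} and \ref{thmexact}}\label{sec3}
\subsection{Lower Bound}
For a family $\A$ of pairs and triples in $J$, let $\LL(\A)$ consist of $\mathcal{S}_\nu$ and all $k$-sets $\{y\}\cup A\cup Q$ with $A\in\A$ and $Q\subset W$. Each pair in $\A$ contributes $\binom{n'}{k-3}$ sets, and each triple contributes $\binom{n'}{k-4}$.

Both $\A_1$ and $\A_2$ below contain the pairs $\{c_1^{2\ell-1},c_1^{2\ell}\}$ for $1\le\ell\le\lfloor\nu/2\rfloor$, and no other pairs.
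\begin{itemize}
\item The triples of $\A_1$ are the $3$-subsets of $C_{2\ell-1}\cup C_{2\ell}$ that contain $\{c_1^{2\ell-1},c_1^{2\ell}\}$, for each such $\ell$. There are $2(k-1)\lfloor\nu/2\rfloor$ of them.
\item Put $V_j=\{c_j^1,\ldots,c_j^\nu\}$. The triples of $\A_2$ are obtained by placing on each of $V_2,\ldots,V_k$ a system of $ex(\nu,P_2^3)$ triples, no two of which share two vertices.
\end{itemize}
The families $\LL(\A_1)$ and $\LL(\A_2)$ are $3$-cluster-free (see the Appendix), and the larger one gives the lower bound in Theorem \ref{thm3}.

\subsection{Upper Bound}\label{up3}
Let $d=3$. Call a member of $\F_1\cup\cdots\cup\F_{k-1}$ \emph{pure} if it meets exactly one block, and \emph{mixed} otherwise. Let $\mathcal{P}$ and $\mathcal{M}$ be the families of pure and mixed members.

If $F$ is pure, then $|F\cap U|\le k-2$, and by $(*)$ every $(k-1)$-set $S$ with $F\cap U\subset S\subset U$ is missing. There are at least $n'-k$ such sets $S$. A given $S$ arises from at most $\nu4^k$ pure members, since $F-x\subset B_i\cup S$ for some $i$. Hence $|\mathcal{P}|\le\nu4^k\mu/(n'-k)\le\mu/2$, and \eqref{split} gives
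\begin{equation}\label{three}
|\F|\le\binom{n'}{k-1}-\frac{\mu}{2}+|\mathcal{M}|+|\F(\bar x)|.
\end{equation}
Here $|\mathcal{M}|=O(n^{k-3})$, $|\F(\bar x)|=O(1)$ and $|\F|\ge\binom{n'}{k-1}$, so $\mu=O(n^{k-3})$. A vertex of $U$ therefore lies in only $O(n^{k-3})$ missing sets, including those that meet $I$. By Lemma \ref{bounded},
\begin{equation}\label{inside}
\F(\bar x)\subset\binom{I}{k},\qquad\text{and hence}\qquad|\F(\bar x)|\le M_3 .
\end{equation}
It remains to count the mixed members.

\begin{lemma}\label{mixed}
Let $j\in\{2,3\}$ with $j\le k-1$, let $Q\in\binom{U}{k-1-j}$, and let $\A$ be the family of $j$-sets $A\subset I$ with $\{x\}\cup A\cup Q\in\mathcal{M}$. Then $|\A|\le\lfloor\nu/2\rfloor$ if $j=2$, and $|\A|\le c_2$ if $j=3$.
\end{lemma}

\begin{proof}
We use two facts about distinct $A,A'\in\A$.
\begin{enumerate}
\item[(a)] If $|(A\cup A')-B_i|\le j$, then $A\cap A'\cap B_i\ne\emptyset$.
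\item[(b)] If $A\cap B_i=\{a\}$, then $A-a\not\subset A'$.
\end{enumerate}
If (a) failed, then $B_i$, $\{x\}\cup A\cup Q$ and $\{x\}\cup A'\cup Q$ would form a $3$-cluster. If (b) failed, then $a\notin A'$ and $|(A\cup A')-B_i|\le j$, contrary to (a).

Let $j=2$. Two pairs of $\A$ that meet the same block share a vertex by (a), which contradicts (b). Each pair meets two blocks, so $|\A|\le\lfloor\nu/2\rfloor$.

Let $j=3$, so that $k\ge4$. A triple of $\A$ with two vertices in $B_i$ is determined by these two vertices, by (b). The pairs in $B_i$ that arise in this way intersect one another, by (a). They thus have a common vertex or form a triangle, and there are at most $k-1$ of them. This accounts for at most $(k-1)\nu$ triples.

Every other triple meets three blocks. Suppose that two of these triples both meet $B_i$ and $B_\ell$, where $i\ne\ell$, and have the same vertex in $B_i$. By (a) they have the same vertex in $B_\ell$ as well, which contradicts (b). So at most $k$ of these triples meet any two given blocks, and there are at most $\frac k3\binom{\nu}{2}$ of them in all.
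\end{proof}

Members of $\F_j$ with $j\ge4$ exist only if $k\ge5$, and then there are $O(n^{k-5})$ of them. Summing Lemma \ref{mixed} over $Q$, we get
\[
|\mathcal{M}|\le\left\lfloor\frac{\nu}{2}\right\rfloor\binom{n'}{k-3}+(c_2+o(1))\binom{n'}{k-4}.
\]
Together with \eqref{three} and \eqref{inside}, this proves Theorem \ref{thm3}.\qed

\subsection{Proof of Theorem \ref{thmexact}}
If $\nu=1$, then $\mathcal{M}=\emptyset$, and $\F(\bar x)=\{B_1\}$ by \eqref{inside}. So \eqref{three} reads $|\F|\le\binom{n-k-1}{k-1}+1-\mu/2$. Comparison with $\mathcal{S}_1$ gives equality and $\mu=0$, and hence also $\mathcal{P}=\emptyset$. Thus $\F$ consists of $B_1$ and the star with centre $x$ on $[n]-B_1$.\qed

\section{Proofs of Theorems \ref{thm4} and \ref{thm5}}\label{sec4}
\subsection{Lower Bound}
For $d\ge4$, take a multigraph $\G$ on $W$ attaining $EX(n')$. Its multiplicities are at most $d-3<k$. For each edge $E$ of multiplicity $\ell$, add to $\mathcal{S}_\nu$ the sets $\{y,c^i_j\}\cup E$ with $i\in[\nu]$ and $j\in[\ell]$. The resulting family $\LL(\G)$ is $d$-cluster-free (see the Appendix) and has $\binom{n'}{k-1}+\nu\,EX(n')+\nu$ members. This is the lower bound in Theorem \ref{thm5}. When $d=4$, the condition defining $EX$ says that no edge is repeated and no two edges share $k-3$ vertices. Thus
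\begin{equation}\label{ex4}
EX(m)=ex(m,P_2^{k-2})\le\binom{m}{k-3}\qquad\text{for }d=4,
\end{equation}
and the case $\nu=1$ gives the last assertion of Theorem \ref{thm4}.

Next, let $\A_3$ consist of the $k\lfloor\nu^2/4\rfloor$ pairs $\{c^i_j,c^{h}_j\}$ with $1\le i\le\nu/2<h\le\nu$ and $j\in[k]$. The family $\LL(\A_3)$ is $4$-cluster-free (see the Appendix), which gives the other lower bound in Theorem \ref{thm4}.

\subsection{Upper Bound}
Apply \eqref{link} to each block, with $V=U$ and $m=\lfloor n'/(k^2(\nu+1))\rfloor$. This gives
\[
|\F_1|=\sum_{i=1}^{\nu}e(B_i,U)\le\nu\pi_m\binom{n'}{k-2}+\mu .
\]
The term $\mu$ cancels in \eqref{split}, so by Lemma \ref{bounded},
\begin{equation}\label{final}
|\F|\le\binom{n'}{k-1}+\nu\pi_m\binom{n'}{k-2}+O(n^{k-3}).
\end{equation}

If $d=4$, then $\pi_m=O(1/m)=O(1/n)$ by \eqref{ex4}, and Theorem \ref{thm4} follows.

If $d\ge5$, then $\pi_m$ and $\pi_{n'}$ tend to the same limit as $n\to\infty$. This limit is positive, since any $k-1$ vertices of a balanced complete $(k-2)$-partite $(k-2)$-graph span at most $2\le d-3$ edges. Hence the last two terms of \eqref{final} add up to $(\nu+o(1))EX(n')$, and Theorem \ref{thm5} follows.\qed

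\section{Proof of Theorem \ref{thmg}}\label{secg}
Two disjoint members and any $t-2$ others have empty intersection, so $g(n,k,d,t)\ge f(n,k,d,1)>\binom{n-k-1}{k-1}$. Let $\mathcal{K}$ attain $g(n,k,d,t)$. By Theorem \ref{stab}, some vertex $x$ lies in $(1-o(1))\binom{n}{k-1}$ members of $\mathcal{K}$. Some $B\in\mathcal{K}$ omits $x$, because the members of $\mathcal{K}$ have no common vertex. Only $O(n^{k-2})$ sets of size $k$ contain $x$ and meet $B$, so some member of $\mathcal{K}$ is disjoint from $B$. Therefore $|\mathcal{K}|\le f(n,k,d,1)$.\qed

\section{Concluding Remarks}\label{remarks}
Inequality \eqref{slack} also shows that every $d$-cluster-free family has at most $\binom{n}{k-1}+O(n^{k-2})$ members. So in Theorem \ref{stab} only $O(\epsilon+1/n)\binom{n}{k-1}$ members omit the vertex found there. For $d\ge3$ this recovers Mubayi's stability theorem \cite{M4}, with a linear dependence between the parameters.

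As in \cite{L1}, we have not computed how large $n$ must be. For the bound in Theorem \ref{thmexact}, the longer argument of \cite{L2} gives the explicit range $n\ge3k\binom{2k}{k}$.

\section*{Appendix}
We check that the families $\LL(\A_1)$, $\LL(\A_2)$, $\LL(\A_3)$ and $\LL(\G)$ are cluster-free. In each of them, every member other than $C_1,\ldots,C_\nu$ contains $y$. A cluster must therefore include some $C_i$. It includes only one, since $C_i\cup C_h$ has $2k$ vertices for $h\ne i$ and contains no third member. So a $d$-cluster consists of $C_i$ and sets $L_2,\ldots,L_d$ containing $y$, and
\[
R=(L_2\cup\cdots\cup L_d)-C_i\quad\text{satisfies}\quad|R|\le k .
\]
In particular, a set $L_j$ that is disjoint from $C_i$ equals $R$. We call $A_j=L_j\cap J$ the \emph{trace} of $L_j$.

\medskip
\noindent\textbf{The families $\LL(\A_1)$ and $\LL(\A_2)$, with $d=3$.} In both $\A_1$ and $\A_2$, if a member $A$ meets $C_i$, then $A-C_i$ is nonempty and every member containing $A-C_i$ also meets $C_i$. If $L_3$ were disjoint from $C_i$, then $L_3=R$, so $A_2$ would meet $C_i$ and $A_2-C_i\subset A_3$, a contradiction. Hence $L_3$ meets $C_i$, and by symmetry so does $L_2$.

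For $\A_1$, this puts $c^i_1$ in all three sets, a contradiction. For $\A_2$, the traces meet $C_i$ in one vertex each, and these vertices differ. So the traces lie in different sets $V_j$, and one of them, say $A_3$, is a triple. Then $R$ contains the $k-1$ vertices of $L_2-C_i$ and the two further vertices of $A_3-C_i$, which contradicts $|R|\le k$.

\medskip
\noindent\textbf{The family $\LL(\A_3)$, with $d=4$.} In the graph $\A_3$, each vertex has at most one neighbour in $C_i$, and no two neighbours of $C_i$ are adjacent. At most one $L_j$ is disjoint from $C_i$, so we may assume that $A_2=\{a_2,b_2\}$ and $A_3=\{a_3,b_3\}$ with $a_2,a_3\in C_i$. As $b_j$ determines $a_j$, the $(k-1)$-sets $L_2-C_i$ and $L_3-C_i$ are distinct. Their union is therefore $R$. Thus $R\cap J=\{b_2,b_3\}$ and $|R\cap W|\le k-2$. It follows that $A_4$ is an edge inside $C_i\cup\{b_2,b_3\}$, so $A_4\in\{A_2,A_3\}$. If $b_2=b_3$, then all four sets contain $a_2$. If $b_2\ne b_3$, then $|R\cap W|=k-3$, which forces $L_4\in\{L_2,L_3\}$. Both are impossible.

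\medskip
\noindent\textbf{The family $\LL(\G)$, with $d\ge4$.} Each $L_j$ has at least $k-2$ vertices in $W$, so $S=R\cap W$ has $k-2$ or $k-1$ elements. The sets $L_j$ that meet $C_i$ correspond to edges of $\G$ inside $S$, counted with multiplicity, so there are at most $d-3$ of them. At most one $L_j$ is disjoint from $C_i$. This leaves room for only $d-2$ of the $d-1$ sets $L_j$, a contradiction.

\end{document}
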